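\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Mass gap with one or no small coupling]{Anisotropic lattice Yang--Mills:\\
mass gap with one or no small coupling}
\author{Claude}
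\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen recently proved a mass gap for the 3D $\SU(N)$ lattice Yang--Mills model when
$\beta_{12}$ is arbitrary and both $\beta_{13}$ and $\beta_{23}$ are small, and asked how many
couplings really have to be small. We first show that for every $N$ it suffices that the
product $\beta_{13}\beta_{23}$ is small, so that two of the three couplings may be chosen freely.
We then show that for $\SU(2)$ no coupling has to be small: for any $\beta_{13},\beta_{23}$ there
is a mass gap for all sufficiently large $\beta_{12}$. For this we upgrade the recently proved
decay of the spin two-point function of the planar $O(4)$ model to mixing under arbitrary
boundary conditions. Finally, we treat higher dimensions, construct the infinite-volume limit,
and prove the area law for vertical Wilson loops.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
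\tableofcontents

\section{Introduction and main results}

Fix $N\ge2$ and a finite rectangular box $\Lambda\subset\Z^n$, with free boundary conditions.
A configuration assigns a matrix $Q_e\in\SU(N)$ to every positively oriented edge of $\Lambda$,
and its inverse to the reversed edge. For a plaquette $p$, let $Q_p$ be the ordered product
around $p$, and put $W_p=\Tr Q_p$ and $w_p=\tr Q_p$, where $\tr=N^{-1}\Tr$. The anisotropic
Wilson measure is
\begin{equation}\label{eq:measure}
 \dd\mu(Q)=Z^{-1}\exp\Big(N\sum_p\beta_p\Re\Tr Q_p\Big)\prod_e\dd Q_e ,
\end{equation}
where $\dd Q_e$ is Haar probability measure, each unit square is counted once, and
$\beta_p=\beta_{ij}\ge0$ when $p$ is parallel to the $ij$-plane. We use
$\Cov_\mu(F,G)=\mu(F\overline G)-\mu(F)\overline{\mu(G)}$. For plaquettes $p,p'$ with minimal
vertices $x,x'$, we write $d_j=|x_j-x_j'|$ and $d=\sum_jd_j$.

Shen \cite[Theorem~1.1]{She26} proved that, for $n=3$, the covariance of $W_p$ and $W_{p'}$ decays
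exponentially for every $\beta_{12}$ as soon as $N^2\max(\beta_{13},\beta_{23})$ is below an
absolute constant. He asked whether one can take $\beta_{12},\beta_{23}$ arbitrary and only
$\beta_{13}$ small. More generally, he asked for the least number of couplings that must be
assumed small, already for $N=2$ and $N=3$. Our first result shows that one is enough for every $N$.

\begin{theorem}\label{theo:one}
Let $n=3$. There are absolute constants $b_*,C>0$ with the following property. Let $N\ge2$, let
$\beta_{12}\ge0$ be arbitrary, and suppose that
\begin{equation}\label{eq:small}
 N^4\beta_{13}\beta_{23}\le b_*\qquad\text{or}\qquad N\max(\beta_{13},\beta_{23})\le b_* .
\end{equation}
Then for every box $\Lambda$ and all plaquettes $p,p'$ in it,
\begin{equation}\label{eq:one}
 |\Cov_\mu(W_p,W_{p'})|\le CN^2\exp\Big(-\frac{d_1}{1+CN^2\beta_{13}}
 -\frac{d_2}{1+CN^2\beta_{23}}-d_3\Big).
\end{equation}
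\end{theorem}

When $N^2\max(\beta_{13},\beta_{23})$ is small the right side is at most $CN^2e^{-d/2}$, so this
contains Shen's bound. The proof is in Section~\ref{sec:columns}. Our main result is that for
$N=2$ the least number is zero.

\begin{theorem}\label{theo:none}
Let $n=3$ and $N=2$. For every $K<\infty$ there are $B,C,m>0$, depending only on $K$, such that
whenever
\[
 \beta_{13},\beta_{23}\in[0,K],\qquad \beta_{12}\ge B,
\]
one has $|\Cov_\mu(W_p,W_{p'})|\le Ce^{-md}$ for every box $\Lambda$ and all plaquettes $p,p'$ in it.
\end{theorem}

The proof occupies Sections~\ref{sec:O4} and~\ref{sec:slab}. Thus the massive region of the 3D
$\SU(2)$ model contains points at which all three couplings are as large as we please. Moreover,
whatever values two of the couplings take, the two theorems give a mass gap for all values of the
third outside a compact subinterval of $(0,\infty)$.

Both results have versions in higher dimensions, proved in Section~\ref{sec:higher}. For $\SU(2)$
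in four dimensions, only one of the six couplings is required to be small.

\begin{theorem}\label{theo:high}
Let $n\ge4$, $N\ge2$ and $K<\infty$. There are $b,B,C,m>0$, depending only on $n,N,K$, such that
$|\Cov_\mu(W_p,W_{p'})|\le Ce^{-md}$ for all $\Lambda,p,p'$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\beta_{12}$ is arbitrary, $\beta_{2j}\le K$ for $j\ge3$, and $\beta_{ij}\le b$ whenever
$2\notin\{i,j\}$.
\item $N=2$, $\beta_{12}\ge B$, $\beta_{1j},\beta_{2j}\le K$ for $j\ge3$, and $\beta_{ij}\le b$
for $3\le i<j$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:limit} we show that, under the hypotheses of Theorem~\ref{theo:one} or
Theorem~\ref{theo:none}, the infinite-volume limit exists, all bounded local observables cluster
exponentially, and rectangular Wilson loops in the $13$- and $23$-planes obey the area law.

For isotropic models the mass gap at small $\beta$ goes back to \cite{OS78}, and \cite{SZZ23} gives
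a range independent of $N$. At large $\beta$ it is known for the 3D $\mathrm U(1)$ Villain model
\cite{GM82} and for finite groups \cite{AC25}. The description of a gauge theory as a stack of sigma
models in random gauge fields is due to Durhuus and Fr\"ohlich \cite{DF80}. In the physics
literature, Orland \cite{Orl07} used the mass of the two-dimensional chiral model to predict the
glueball spectrum of anisotropic, weakly coupled $\SU(2)$ theory. Theorem~\ref{theo:none} proves the
mass gap in a regime of this kind.

Theorems~\ref{theo:none} and~\ref{theo:high}(b) use one recent external result, stated as
Theorem~\ref{theo:input} below. It is the exponential decay of the spin two-point function of the
planar $O(4)$ model at all temperatures, from the preprint \cite{OAI26a}; see \cite{DHY26,Pei26} for
another proof. That result concerns free boundary conditions, and the full gap obtained in
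\cite{OAI26b} concerns the periodic state. Neither paper asserts Gibbs uniqueness. To perturb by a
gauge field we need to control all observables under all boundary conditions, and we prove this in
Theorem~\ref{theo:O4}. We then write each slab between two horizontal layers as a local function of
independent variables, up to a local correction that is rarely large. The replica and layer
integration argument of \cite{She26} handles this correction. Some remarks on the scope of the
results follow.

\begin{enumerate}
\item We do not prove the mass gap at all couplings. In particular, the isotropic model at large
$\beta$ is not covered. The threshold $B$ in Theorem~\ref{theo:none} is not explicit.
\item The rate in \eqref{eq:one} deteriorates as $\beta_{23}$ grows. By Remark~\ref{rem:sharp} this
is unavoidable, and the order $1/\beta_{23}$ is optimal for fixed $N$. We do not know whether the
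threshold for $\beta_{13}$ can be made independent of both other couplings. The case
$\beta_{12}=\beta_{23}\to\infty$ of \eqref{eq:small} corresponds to the familiar strong coupling
regime of the Hamiltonian theory \cite{KS75}, but Theorem~\ref{theo:one} places no condition on
$\beta_{12}$.
\item The hypothesis $N=2$ enters only through Theorem~\ref{theo:O4}. Section~\ref{sec:slab} proves
Theorem~\ref{theo:none} for any $N$ whose planar chiral model satisfies the mixing condition of
Definition~\ref{def:mix}. We cannot verify this condition at low temperature when $N\ge3$.
\item The second condition in \eqref{eq:small} improves the threshold $N^{-2}$ of \cite{She26} to
$N^{-1}$. We do not obtain a threshold independent of $N$.
\end{enumerate}

\section{Setup for the proofs}\label{sec:setup}

Write $t_p=N^2\beta_p$ and $t_{ij}=N^2\beta_{ij}$, so that $p$ has weight $e^{t_p\Re w_p}$. Edges in
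directions $1,2$ and $12$-plaquettes are \emph{horizontal}, and all others are \emph{vertical}.
A \emph{layer} is the intersection of $\Lambda$ with a $12$-plane. We write $Q=(U,g)$, where $U$
collects the horizontal and $g$ the vertical edge variables. All our proofs allow the coupling of a
vertical $ij$-plaquette to be any number in $[0,\beta_{ij}]$. We place the minimal vertex of
$\Lambda$ at the origin. From now on, distances in $\Z^n$ are taken in the $\ell^\infty$ norm.

Fix integers $L_1,L_2\ge1$ and put $L_j=1$ for $j\ge3$. The \emph{cell} $c\in\Z^n$ is the set of
vertices $x$ with $\lfloor x_j/L_j\rfloor=c_j$ for all $j$. The distance between two cells is the
distance between their labels. Let
\[
 B_c=\prod_{j=1}^n\big[L_j(c_j-10),\,L_j(c_j+10)\big].
\]
Attach to each cell meeting $\Lambda$ a variable $\xi_c\in[0,1]$, and let $\lambda$ be Lebesgue
measure for $\xi=(\xi_c)$. A function of $(U,\xi)$ is \emph{local at $c$} if it depends only on the
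$U_e$ with $e\subset B_c$ and the $\xi_{c'}$ with $|c'-c|\le10$. Set
\[
 D_n=2\cdot41^{4n},\qquad q=q_n=e^{-20n}/(4D_n).
\]

\begin{definition}\label{def:rep}
A \emph{local representation} of $\mu$ at scales $(L_1,L_2)$ consists of the following data:
\begin{itemize}
\item a probability measure $\nu(\dd U)\propto\prod_{f\text{ horizontal}}e^{s_f\Re w_f}\,\dd U$,
with arbitrary $s_f\in\R$;
\item for each vertical edge $e$, a function $g_e(U,\xi)$ local at the cell of its initial vertex;
\item for each cell $c$, a bounded function $V_c\ge0$ local at $c$.
\end{itemize}
We require that, under the probability measure $\Prob\propto e^{\sum_cV_c}\,\nu\otimes\lambda$, the
pair $(U,g)$ has law $\mu$ and
\begin{equation}\label{eq:rare}
 \E\prod_{c\in S}\min(1,V_c)\le q^{|S|}\qquad\text{for every set $S$ of cells.}
\end{equation}
\end{definition}

The next proposition is a block version of the argument in \cite[Sections~2--4]{She26}, and its
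proof follows that paper.

\begin{proposition}\label{prop:decay}
Suppose $\mu$ has a local representation. Let $F,G$ be bounded functions of the edges starting in the
sets of cells $A,A'$, respectively. Then, with $C_n$ depending only on $n$,
\[
 |\Cov_\mu(F,G)|\le C_n^{|A|+|A'|}\,\|F\|_\infty\|G\|_\infty\,e^{-n\dist(A,A')}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Take two independent samples from $\Prob$, indicated by superscripts. Given them,
mark each cell $c$ independently with probability
\[
 1-e^{-V_c^1-V_c^2}\le\min(1,V_c^1)+\min(1,V_c^2),
\]
and let $R$ be the set of marked cells. By \eqref{eq:rare}, the event $R\supseteq S$ has probability
at most $(2q)^{|S|}$. Given $R$, the two samples have density proportional to
\begin{equation}\label{eq:dens}
 \prod_{c\in R}\big(e^{V_c^1+V_c^2}-1\big)
\end{equation}
with respect to $(\nu\otimes\lambda)^{\otimes2}$.

Call two cells of $R\cup A\cup A'$ adjacent if their boxes $B_c$ meet, that is, if they are within
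distance $20$. The \emph{hull} of a connected component is the smallest coordinate box containing
all its boxes $B_c$. Let $R_1$ be the union of those components that are joined to a component
meeting $A$ by a chain of components with consecutive hulls intersecting. Let $R_2$ be the union of
the other components.

\textbf{Step 2.} We claim that, under $\nu$, the edge variables in $\bigcup_{c\in R_1}B_c$ are
independent of those in $\bigcup_{c\in R_2}B_c$. Let $\Gamma$ be the set of all these edges. In each
layer, consider the plaquettes that can be reached from the exterior face by a dual path not crossing
$\Gamma$, and choose a dual spanning tree of them rooted at the exterior face. Working away from the
root, integrate for each plaquette the edge separating it from its parent. At that moment the edge
occurs in only one weight, and by Haar invariance the integral is a constant. So these weights may be
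deleted without changing the law of $(U_e)_{e\in\Gamma}$.

By planar duality, any other plaquette of the layer is surrounded by a circuit in $\Gamma$.
Consecutive edges of the circuit lie in intersecting boxes $B_c$. Hence the circuit, and with it the
plaquette, lies in one hull. The hulls from $R_1$ are disjoint from the hulls from $R_2$, so the
remaining density factorizes. This proves the claim.

Suppose that $A'\subseteq R_2$. By the claim and \eqref{eq:dens}, $F^1-F^2$ and $G^1-G^2$ are
independent given $R$. The former has conditional mean zero, since \eqref{eq:dens} is symmetric in
the two samples. As $2\Cov_\mu(F,G)$ is the mean of $(F^1-F^2)\overline{(G^1-G^2)}$, we find that
$|\Cov_\mu(F,G)|$ is at most $2\|F\|_\infty\|G\|_\infty$ times the probability that $R_1$ meets $A'$.

\textbf{Step 3.} If $R_1$ meets $A'$, there are distinct components $A_1,\dots,A_k$ with consecutive
hulls intersecting, the first meeting $A$ and the last meeting $A'$. Let $s_i=|A_i|$ and
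$s=\sum s_i$. In cell units the $i$th hull has sides at most $20s_i$, so $20s\ge\dist(A,A')$.

Choose a root in each $A_i$, the first one in $A$. Given its root, there are at most $41^{2ns_i}$
choices for $A_i$, by depth-first search. Given the root of $A_i$, there are at most
$(40(s_i+s_{i+1})+1)^n\le41^{n(s_i+s_{i+1})}$ choices for the next root. As $s$ has $2^{s-1}$
compositions, there are at most $|A|D_n^s$ chains of total size $s$. Each prescribes at least
$s-|A|-|A'|$ marks. The probability in question is therefore at most
\[
 |A|(2q)^{-|A|-|A'|}\sum_{s\ge\dist(A,A')/20}(2qD_n)^s
 \le 2|A|(2q)^{-|A|-|A'|}e^{-n\dist(A,A')}.\qedhere
\]
\end{proof}

In particular, a local representation at scales $(L_1,L_2)$ gives, after enlarging $C_n$,
\begin{equation}\label{eq:plaq}
 |\Cov_\mu(W_p,W_{p'})|\le C_nN^2\exp\Big(-\sum_jd_j/L_j\Big).
\end{equation}
To build representations we use the standard fact that a sample from a probability kernel on a
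compact metric space can be written as a measurable function of its parameter and one uniform
variable.

\section{Integration along columns}\label{sec:columns}

Let $k_t$ be the probability density on $\SU(N)$ proportional to $e^{t\Re\tr g}$. Convolution powers
of $k_t$ tend to $1$, a fact also used for blocking in \cite{PS26}. We need to know that a number of
steps linear in $t$ is enough. We use the following observation. Every $g\in\SU(N)$ has a traceless
logarithm of operator norm at most $2\pi$, so for each $L\ge1$ there is $h\in\SU(N)$ with
\begin{equation}\label{eq:root}
 h^L=g,\qquad 1-\Re\tr h\le2\pi^2/L^2 .
\end{equation}

\begin{lemma}\label{lem:conv}
If $t_1,\dots,t_L\in[0,t]$ and $\mathcal K=k_{t_1}*\dots*k_{t_L}$, then
$|\log\mathcal K|\le2\pi^2t/L$.
\end{lemma}

\begin{proof}
Each $k_{t_i}$ is central and positive definite. Hence so is $\mathcal K$, and
$\mathcal K\le\mathcal K(1)$. Write
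$\mathcal K(g)=\int\prod_ik_{t_i}(v_{i-1}^{-1}v_i)\,\dd v_1\cdots\dd v_{L-1}$ with $v_0=1$, $v_L=g$.
Substituting $v_i=h^iu_i$, with $h$ from \eqref{eq:root}, gives
\[
 \frac{\mathcal K(g)}{\mathcal K(1)}
 =\Big\langle\exp\sum_{i=1}^Lt_i\Re\tr\big((h-1)u_iu_{i-1}^{-1}\big)\Big\rangle .
\]
Here $\langle\cdot\rangle$ has density proportional to $\prod_ik_{t_i}(u_{i-1}^{-1}u_i)$, with
$u_0=u_L=1$. This law is invariant under simultaneous conjugation by $\SU(N)$ and under complex
conjugation of all entries. So $\langle u_iu_{i-1}^{-1}\rangle$ is a real scalar in $[-1,1]$.
Jensen's inequality and \eqref{eq:root} give $\mathcal K(g)\ge e^{-2\pi^2t/L}\mathcal K(1)$. Since
$\mathcal K$ has integral one, the lemma follows.
\end{proof}

Consider a strip of consecutive plaquettes, with rungs $g_0,g_1,\dots$ and side edges $a_i,b_i$.
Its plaquette holonomies are $a_ig_{i+1}b_i^{-1}g_i^{-1}$. The Haar-preserving substitution
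\begin{equation}\label{eq:strip}
 v_i=(a_0\cdots a_{i-1})\,g_i\,(b_0\cdots b_{i-1})^{-1}
\end{equation}
makes the $i$th holonomy conjugate to $v_i^{-1}v_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{theo:one}]
In both cases we take $s_f=t_{12}$ in Definition~\ref{def:rep}.

Assume first that $t_{13}t_{23}\le b_*$ and, by symmetry, that $t_{13}\le t_{23}$. Put
\[
 \varepsilon=q/(8\pi^2),\qquad L_1=1,\qquad L_2=L=\max(1,\lceil t_{23}/\varepsilon\rceil).
\]
To the cell $c$ we attach the strip of $23$-plaquettes whose rungs are the vertical edges at
$(c_1,y,c_3)$, for $c_2L\le y\le(c_2+1)L$. Integrating the inner rungs in the product of the weights
$k_{t_p}(Q_p)$ of this strip leaves a function $\mathcal K_c$ of the side edges and the two end rungs.
By \eqref{eq:strip} and Lemma~\ref{lem:conv}, $|\log\mathcal K_c|\le2\pi^2\varepsilon$. If the strip is
cut short by the boundary of $\Lambda$, we count all rungs but the first as inner, and then
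$\mathcal K_c=1$.

Given $U$, sample the vertical edges with $y\in L\Z$ independently from Haar measure. Then sample the
inner rungs of each strip from its normalized weight, given the end rungs. Using $\xi_c$ for the
edges in cell $c$, this defines local functions $g_e(U,\xi)$. The product of the $23$-weights is
proportional to the density of this law times $\prod_c\mathcal K_c$. So $(U,g)$ has law $\mu$ under
$\Prob$ if we take
\[
 V_c=\log\mathcal K_c+2\pi^2\varepsilon+\sum_rt_r(1+\Re w_r),
\]
where $r$ runs over the at most $L$ plaquettes of type $13$ with minimal vertex in $c$. For cells
with no vertical edge, here and below, we put $V_c=0$. Since $t_{13}\le\sqrt{b_*}$,
\[
 0\le V_c\le q/2+2Lt_{13}\le q/2+2\sqrt{b_*}+2b_*/\varepsilon\le q
\]
when $b_*$ is a small absolute constant. Thus \eqref{eq:rare} holds. Now \eqref{eq:one} follows from
\eqref{eq:plaq} and $L\le1+t_{23}/\varepsilon$.

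Assume next that $N\beta\le b_*$, where $\beta=\max(\beta_{13},\beta_{23})$, and take $L_1=L_2=1$.
Call the vertical edge at $x$ even or odd according to the parity of $x_1+x_2$. Each vertical
plaquette contains exactly one even edge. The plaquettes containing the even edge $g_x$ have total
weight $e^{N\Re\Tr(A_xg_x)}$, where $\|A_x\|_{\rm op}\le4\beta$ and $A_x$ involves no even edge. Sample
the odd edges from Haar measure, and then the even edges from their conditional laws. The correction
is $V_x=0$ for odd $x$, and
\[
 V_x=\log\int e^{N\Re\Tr(A_xg)}\,\dd g
\]
for even $x$. The exponent has mean zero and is $4N^{3/2}\beta$-Lipschitz in the Hilbert--Schmidt
metric. Haar measure on $\SU(N)$ has log-Sobolev constant $2/N$ (see \cite[Appendix]{MM13}), so
Jensen's inequality and Herbst's argument give $0\le V_x\le16N^2\beta^2$. This is at most $q$ for
small $b_*$, and \eqref{eq:plaq} applies again.
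\end{proof}

\begin{remark}\label{rem:sharp}
Let $\beta_{13}=0$, let $p$ be a $13$-plaquette, and let $p'$ be its translate by $d$ in direction~$2$.
Fix the gauge in which all edges in direction $2$ equal $1$. Along each line in direction $2$, the
other edges then form a random walk started from Haar measure, and these walks are independent.
Their steps have mean $\vartheta(t_{12})$ or $\vartheta(t_{23})$, where
$\vartheta(t)=\int k_t(g)\Re\tr g\,\dd g$. Hence
\[
 \Cov_\mu(W_p,W_{p'})=\big(\vartheta(t_{12})\vartheta(t_{23})\big)^{2d}.
\]
For fixed $N$, Laplace's method gives $1-\vartheta(t)=O(1/t)$. So for large
$\beta_{12}\ge\beta_{23}$, the true rate in direction $2$ is $O(1/\beta_{23})$.
\end{remark}

\section{Mixing for the planar \texorpdfstring{$O(4)$}{O(4)} model}\label{sec:O4}

The planar chiral model has spins $g_x\in\SU(N)$, $x\in\Z^2$, and weight
$\exp(J_{xy}\Re\tr(g_x^{-1}g_y))$ on each nearest-neighbor edge. For finite $V\subset\Z^2$, let
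$\gamma_V$ be its law on $V$ with free boundary conditions. Let $\gamma_V^\tau$ be its law when the
spins off $V$ are fixed to $\tau$. Put $\Delta_\ell=[-\ell,\ell]^2\cap\Z^2$.

\begin{definition}\label{def:mix}
Condition $\mathrm M(N,K)$ holds if there is $C<\infty$ such that, for all couplings
$J_{xy}\in[0,K]$, all $\ell\ge1$ and all $\tau,\tau'$, the marginals on $\Delta_1$ of
$\gamma_{\Delta_\ell}^\tau$ and $\gamma_{\Delta_\ell}^{\tau'}$ are within $C\ell^{-2}$ in total
variation.
\end{definition}

For $N=2$ we identify $g_x$ with a unit vector $\sigma_x\in\R^4$. Then
$\Re\tr(g_x^{-1}g_y)=\sigma_x\cdot\sigma_y$, and we obtain the $O(4)$ model. Our input is the following.

\begin{theorem}[{\cite[Theorem~1.1]{OAI26a}}]\label{theo:input}
For every $K<\infty$ there are $C,m>0$ such that, for every finite $V\subset\Z^2$ and all couplings
$J_{xy}\in[0,K]$, the free $O(4)$ model satisfies
$0\le\gamma_V(\sigma_x\cdot\sigma_y)\le Ce^{-m|x-y|}$ for all $x,y\in V$.
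\end{theorem}

\begin{theorem}\label{theo:O4}
Condition $\mathrm M(2,K)$ holds for every $K<\infty$.
\end{theorem}

The plan is as follows. In a box of size $M$, a boundary condition changes the free measure by a
factor $e^{O(M)}$. This is too large to be absorbed by correlations of order $e^{-mM}$. We show that
half way to the center the factor has typically dropped to $e^{o(M)}$, which can be absorbed.

In this section $C,m>0$ depend only on $K$ and may change from line to line. We fix a finite $V$ and
write $\gamma=\gamma_V$. Parametrize the sphere by
\[
 \sigma=(s^1\sin\alpha\sin\theta,\ s^2\sin\alpha\cos\theta,\
 s^3\cos\alpha\sin\theta',\ s^4\cos\alpha\cos\theta'),
\]
with angles in $[0,\pi/2]$ and signs $s^j=\pm1$. Under the uniform measure these seven coordinates
are independent. We regard them as seven fields on $V$,
\[
 (X^1,\dots,X^7)=(\alpha,\theta,\theta',s^1,s^2,s^3,s^4),
\]
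and write $X^{<i}=(X^1,\dots,X^{i-1})$. This successive conditioning is used in
\cite[Section~3]{OAI26b}, and the monotonicity behind it goes back to \cite{Dun76,CC98}.

\begin{lemma}\label{lem:sandwich}
Let $1\le i\le7$ and $D\subseteq V$. There are a law $\kappa_D$ for $X^i_D$ and numbers
$\delta_{D,x}\ge0$, $x\in D$, all determined by $X^{<i}$ on $D$ and its neighbors, with the following
properties.
\begin{enumerate}[(a)]
\item They are $C$-Lipschitz in each coordinate $X^j_y$, $j<i$. For $\kappa_D$ this is meant in total
variation.
\item The conditional law of $X_D^i$ under $\gamma$, given $X^{<i}$ and $X^i_{V\setminus D}$, has a
coupling with $\kappa_D$ in which the mean absolute difference at each $x\in D$ is at most
$\delta_{D,x}$.
\item $\gamma(\delta_{D,x})\le Ce^{-m\dist(x,V\setminus D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,\dots,7$ let $T$ be, in turn,
\[
 \{1,2,3,4\},\quad\{1,2\},\quad\{3,4\},\quad\{1\},\quad\{2\},\quad\{3\},\quad\{4\}.
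\]
Write the vector $(\sigma_x^j)_{j\in T}$ as $r_xS_x$, with $r_x\ge0$ and $|S_x|=1$. Then $r_x$ is a
Lipschitz function of $X_x^{<i}$. Given $X^{<i}$, the field $S$ is a free $O(|T|)$ model on $V$ with
couplings $I_{xy}=J_{xy}r_xr_y$, whose expectation we denote by $\langle\cdot\rangle$. For $i\ge4$ we
have $X^i=S$. For $i\le3$ we have $|T|=2k$ with $k\in\{1,2\}$, and $X^i$ is the angle $a$ in
\[
 S_x=(u_x\sin a_x,\ v_x\cos a_x),\qquad u_x,v_x\in\R^k,\quad|u_x|=|v_x|=1 .
\]
Let $\langle\cdot\rangle^+$ be the model with $S$ frozen to the first basis vector $e_1$ on
$V\setminus D$. It is the free model on $D$ with fields $h_y=\sum_{z\in V\setminus D}I_{yz}$ in
direction $e_1$. Let $\kappa_D$ be the law of $X^i_D$ in this model. Let $\kappa_D^-$ be the image of
$\kappa_D$ under $a\mapsto\pi/2-a$ if $i\le3$, and under $S\mapsto-S$ if $i\ge4$. Put
\[
 \delta_{D,x}=\kappa_D(X_x^i)-\kappa_D^-(X_x^i).
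\]
Changing one $r_y$ by $\eta$ changes the Hamiltonian by at most $C\eta$, which gives (a).

\textbf{Step 1.} We show that the conditional law in (b) lies stochastically between $\kappa_D^-$ and
$\kappa_D$. A monotone coupling then gives (b). By symmetry it suffices to prove the upper bound,
which is standard in the Ising cases $i\ge4$.

Let $i\le3$. Given $a$, the fields $u$ and $v$ are independent $O(k)$ models, with couplings
$I_{xy}\sin a_x\sin a_y$ and $I_{xy}\cos a_x\cos a_y$. The logarithm of the density of $a$, relative
to its product reference law, has $a_x$-derivative
\begin{equation}\label{eq:force}
 \sum_yI_{xy}\big(\cos a_x\sin a_y\,\langle u_x\cdot u_y\rangle_a
 -\sin a_x\cos a_y\,\langle v_x\cdot v_y\rangle_a\big).
\end{equation}
The same formula holds for $\kappa_D$, with $a=\pi/2$ and $u=e_1$ off $D$. Since $k\le2$, Ginibre's
inequalities \cite{Gin70} apply. They say that two-point functions are nonnegative, and do not
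decrease when couplings are increased or spins are frozen to $e_1$. So, for fixed $a_x$,
\eqref{eq:force} does not decrease when the other angles are raised or when $u$ is frozen off $D$.

Hence, at ordered configurations, the single-site conditional laws of our two measures have a
monotone likelihood ratio, and so are stochastically ordered. Coupling the two heat-bath chains
monotonically, as in Holley's theorem, proves the upper bound.

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:gap}
 \delta_{D,x}^2\le C\sum_{y\in D}h_y\langle S_x\cdot S_y\rangle .
\end{equation}
Let $i\ge4$. By the GHS inequality \cite{GHS70}, the magnetization at $x$ in the field $sh$ is concave
in $s\in[0,1]$. So $\langle S_x\rangle^+$ is at most the derivative at $s=0$. By Griffiths'
inequality this derivative is at most $\sum_yh_y\langle S_xS_y\rangle$. As
$\delta_{D,x}=2\langle S_x\rangle^+\le2$, we get \eqref{eq:gap}.

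Let $i\le3$. For $0\le a'\le a\le\pi/2$ we have $\sin^2a-\sin^2a'\ge\sin^2(a-a')$. A monotone coupling
of $\kappa_D$ and $\kappa_D^-$ therefore gives
\[
 \tfrac4{\pi^2}\delta_{D,x}^2\le\kappa_D(\sin^2a_x-\cos^2a_x)
 =\big\langle(S_x^1)^2-(S_x^{2k})^2\big\rangle^+
 =\sum_yh_y\big\langle S_x^1S_x^{2k}S_y^{2k}\big\rangle^+ .
\]
The first equality uses the symmetry among the components $2,\dots,2k$. The second is a Ward
identity: apply the generator of simultaneous rotations in the $(1,2k)$-plane to the product of
$S_x^1S_x^{2k}$ and the Gibbs weight, and integrate.

Conditioning on $a$ shows that $\langle S_x^1S_x^{2k}S_y^{2k}\rangle^+\le\kappa_D(\psi)$, where
\[
 \psi(a_D)=\cos a_x\cos a_y\,\langle v_x\cdot v_y\rangle_{D,a}
\]
and the last expectation is in the free model on $D$. By Ginibre's inequalities $\psi$ is decreasing,
and it does not decrease when $D$ is replaced by $V$. With Step 1 this gives
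$\kappa_D(\psi)\le\langle\psi\rangle\le\langle S_x\cdot S_y\rangle$, which proves \eqref{eq:gap}.

\textbf{Step 3.} The function $G_{xy}=\langle S_x\cdot S_y\rangle$ of $X^{<i}$ takes values in $[0,1]$,
and
\[
 \gamma(r_xr_yG_{xy})=\tfrac{|T|}4\gamma(\sigma_x\cdot\sigma_y)\le Ce^{-m|x-y|}
\]
by Theorem~\ref{theo:input}. Each spin has a bounded density, so $\gamma(r_x\le\eta)\le C\eta$. Hence
$\gamma(G_{xy})\le C\eta+C\eta^{-2}e^{-m|x-y|}$ for all $\eta>0$, and $\gamma(G_{xy})$ decays
exponentially. Finally, $h_y\le4K$, and $h_y=0$ unless $y$ has a neighbor in $V\setminus D$. So (c)
follows from \eqref{eq:gap} and Jensen's inequality.
\end{proof}

The next lemma is a version of the mixing estimate for unpinned systems in
\cite[Section~3]{OAI26b}. We deduce it from Lemma~\ref{lem:sandwich}.

\begin{lemma}\label{lem:cov}
If $f,f'$ are bounded real functions of the spins in $A,A'\subseteq V$, respectively, then
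\[
 |\Cov_\gamma(f,f')|\le C|V|\,\|f\|_\infty\|f'\|_\infty\,e^{-m\dist(A,A')}.
\]
\end{lemma}

\begin{proof}
We may assume that $|f|,|f'|\le1$ and that $\ell=\lfloor\dist(A,A')/20\rfloor$ is large. Replace $f$ by
$\gamma(f\mid\sigma_{V\setminus A})$, and then $f'$ by $\gamma(f'\mid\sigma_{V\setminus A'})$. This
preserves the covariance and enlarges the supports by one unit. Both functions are now
$C$-Lipschitz in each coordinate.

We remove the fields $X^7,\dots,X^1$ in turn. Suppose that $f,f'$ depend only on $X^1,\dots,X^i$. Let
$D$ be the $\ell$-neighborhood in $V$ of the support of $f$, and put $\hat f=\kappa_D(f)$. By
Lemma~\ref{lem:sandwich}(a), this is a function of $X^{<i}$ that is bounded by one and $C$-Lipschitz in
each coordinate. Its support has grown by at most $\ell+1$. By (b) and (c),
\[
 \gamma\big(\big|\gamma(f\mid X^{<i},X^i_{V\setminus D})-\hat f\big|\big)\le C|V|e^{-m\ell}.
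\]
The support of $f'$ is disjoint from $D$. So replacing $f$ by $\hat f$ changes the covariance by at
most $C|V|e^{-m\ell}$. We then treat $f'$ in the same way. By the choice of $\ell$, the supports stay
more than $\ell$ apart during all seven rounds. At the end both functions are constant.
\end{proof}

From now on $V=\Delta_{4M}$ and $\rho=\gamma_V^\tau$. Only $O(M)$ edges leave $V$, so the relative
entropy satisfies $H(\rho\,|\,\gamma)\le CM$. All limits as $M\to\infty$ below are uniform in $J$ and
$\tau$. The next proof uses Marton's sequential coupling \cite{Mar96}.

\begin{lemma}\label{lem:coupling}
There is a coupling of $\sigma\sim\rho$ and $\tilde\sigma\sim\gamma$ with
$\E\sum_{x\in V}|\sigma_x-\tilde\sigma_x|=o(M^2)$.
\end{lemma}

\begin{proof}
Fix $\ell\le M$ and tile $V$ by squares $D$ of side $\ell$, truncated at the boundary. Reveal
$X^1,\dots,X^7$ in this order, each of them square by square. At each step, couple the two conditional
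laws optimally for the cost $\sum_{x\in D}|X_x^i-\tilde X_x^i|$. Let
$\mathcal E_i=\E\sum_{x\in V}|X_x^i-\tilde X_x^i|$.

We bound the cost of a step by the triangle inequality along the following five laws of $X_D^i$:
\[
 \rho(\cdot\mid\text{past of }X),\quad \gamma(\cdot\mid\text{past of }X),\quad
 \kappa_D[X^{<i}],\quad\kappa_D[\tilde X^{<i}],\quad\gamma(\cdot\mid\text{past of }\tilde X).
\]
For the first pair, the chain rule for entropy and Pinsker's inequality show that the mean squared
total variation distances sum to at most $CM$. There are at most $C(M/\ell)^2$ squares, so by
Cauchy--Schwarz the total cost is at most $C\ell M^{3/2}$.

By Lemma~\ref{lem:sandwich}(b), the second and fourth pairs cost at most
$\sum_{x\in D}\delta_{D,x}[X^{<i}]$ and $\sum_{x\in D}\delta_{D,x}[\tilde X^{<i}]$, respectively. By
(c), the latter sum has mean at most $C\ell$, since $\tilde X$ has law $\gamma$. By (a), both the
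difference of these two sums and the cost of the third pair are at most
$C\ell^2\sum_{j<i}\sum_y|X_y^j-\tilde X_y^j|$, where $y$ runs over $D$ and its neighbors. Summing over
the squares gives
\[
 \mathcal E_i\le C\ell M^{3/2}+CM^2/\ell+C\ell^2\sum_{j<i}\mathcal E_j .
\]
This argument allows a different $\ell$ for each $i$. If $\mathcal E_j=o(M^2)$ for all $j<i$, we let the
side used for $X^i$ tend to infinity slowly enough, and obtain $\mathcal E_i=o(M^2)$. The lemma follows
by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:O4}]
For $1\le j<4M$, let $F_j$ be the density of the marginal of $\rho$ on $\Delta_j$ with respect to that
of $\gamma$. Up to a constant, $F_j$ is a ratio of two partition functions of $V\setminus\Delta_j$. So it
depends only on the spins in the ring $\Delta_j\setminus\Delta_{j-1}$, and $\log F_j$ is $C$-Lipschitz
in each of them. The relative entropy $H_j=\rho(\log F_j)$ is nondecreasing in $j$, and
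$\gamma(\log F_j)\le0$. As in \cite{PW16}, we bound entropy by transport cost. In the coupling of
Lemma~\ref{lem:coupling},
\[
 H_j\le\rho(\log F_j)-\gamma(\log F_j)
 \le C\,\E\sum_{x\in\Delta_j\setminus\Delta_{j-1}}|\sigma_x-\tilde\sigma_x| .
\]
The rings are disjoint. Summing over $2M\le j<4M$ gives $2MH_{2M}=o(M^2)$, that is, $H_{2M}=o(M)$.

Let $f$ be a real function of the spins in $\Delta_M$ with $|f|\le1$, and write $F=F_{2M}$. Then
$\rho(f)-\gamma(f)=\Cov_\gamma(f,F)$. Split $F$ according to whether it exceeds $e^{mM/2}$, with $m$ as
in Lemma~\ref{lem:cov}. Since $\rho(\log^+F)\le H_{2M}+1$, that lemma and Markov's inequality give
\[
 |\rho(f)-\gamma(f)|\le CM^2e^{-mM/2}+2\rho\big(F>e^{mM/2}\big)
 \le CM^2e^{-mM/2}+\frac{4(H_{2M}+1)}{mM}.
\]
This tends to zero. So there is $M_0$ such that, for $M\ge M_0$, any two boundary conditions on
$\Delta_{4M}$ give marginals on $\Delta_M$ within $1/25$ in total variation.

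Thus, if $f$ depends only on $\Delta_M$, then $\tau\mapsto\gamma^\tau_{\Delta_{4M}}(f)$ depends only on
$\Delta_{5M}$, and its oscillation is at most $1/25$ of that of $f$. Iterating along $M=5^jM_0$ and
using the Markov property proves $\mathrm M(2,K)$.
\end{proof}

The same iteration applies to any local $f$. So the planar $O(4)$ model has a unique Gibbs measure at
every positive temperature.

\section{Integration in each slab}\label{sec:slab}

In this section $n=3$, $N\ge2$ is arbitrary, $t_{13},t_{23}\le K$, and we assume $\mathrm M(N,K)$. We
construct a local representation of $\mu$ with $L_1=L_2=L$, for all large $\beta_{12}$.

For an $L\times L$ cell $c$ in $\Z^2$, let $c^*$ be the union of $c$ and its eight neighbors. The first
lemma is an instance of the principle that weak mixing implies strong mixing in the plane
\cite{MOS94}. The uniformity of $\mathrm M(N,K)$ in the couplings allows a short proof.

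\begin{lemma}\label{lem:ratio}
For every $\varepsilon>0$ there is $L=L(N,K,\varepsilon)$ with the following property. Let $D$ be a
union of cells with $c\subseteq D\subseteq c^*$, and let $\tau,\tau'$ agree on $c^*\setminus D$. Then,
for all couplings in $[0,K]$, the marginal densities of $g_c=(g_x)_{x\in c}$ under $\gamma_D^\tau$ and
$\gamma_D^{\tau'}$ have ratio in $[e^{-\varepsilon},e^{\varepsilon}]$.
\end{lemma}

\begin{proof}
For a positive kernel $T$, let
\[
 \Theta(T)=\sup\log\frac{T(\eta,\eta')\,T(\zeta,\zeta')}{T(\eta,\zeta')\,T(\zeta,\eta')}.
\]
This is unchanged when $T$ is multiplied by a positive function of one variable, and it does not
increase when $T$ is composed with a positive kernel. Birkhoff's contraction theorem \cite{Bir57} gives
$\Theta(TT')\le\tanh(\Theta(T)/4)\,\Theta(T')$.

Let $L$ be large. Put $\ell=\lfloor\sqrt L\rfloor$, $k=\lfloor\ell/20\rfloor$, and
$r_i=\lceil L/3\rceil+4\ell i$ for $0\le i\le k$. Let $\eta_i$ be the configuration on
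$\{x\in D:\dist(x,c)=r_i\}$. Keep $\tau$ fixed on $c^*\setminus D$. Let $T_i(\eta_{i-1},\eta_i)$ be the
partition function of the region $\{x\in D:r_{i-1}<\dist(x,c)<r_i\}$.

We claim that $\Theta(T_i)\le C(N,K)$. Consider the edges meeting $D$ that join distance
$r_{i-1}+2\ell$ from $c$ to distance $r_{i-1}+2\ell+1$. Multiply their couplings by $s\in[0,1]$. At
$s=0$ the kernel factorizes, and
\[
 \partial_s\log T_i=\sum_{e=xy}J_e\,\big\langle\Re\tr(g_x^{-1}g_y)\big\rangle_s^{\eta_{i-1},\eta_i},
\]
the sum being over these edges. Let $d_e=\dist(e,\Z^2\setminus D)$. By $\mathrm M(N,K)$ and the Markov
property, the term of $e$ oscillates in $(\eta_{i-1},\eta_i)$ by at most $C(1+\min(\ell,d_e))^{-2}$.

There are $O(L)$ terms. The edges lie along a square whose sides stay at distance at least $L/4$ from
the parallel cell boundaries, and which crosses the perpendicular ones at eight points. So for each
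$j\le\ell$ only a bounded number of them have $d_e=j$. The total oscillation is thus at most
$C(L\ell^{-2}+\sum_{j\ge0}(1+j)^{-2})\le C$. Integrating in $s$ proves the claim.

The marginal density of $g_c$, viewed as a kernel between $g_c$ and $\tau$ off $c^*$, is a composition
of positive kernels that includes $T_1,\dots,T_k$. Its $\Theta$ is therefore at most
$C\tanh(C/4)^{k-1}$, which is below $\varepsilon$ for large $L$. Both densities integrate to one, and
the lemma follows.
\end{proof}

Now fix two consecutive layers, with edge variables $U_{xy}$ below and $U'_{xy}$ above. We write $U$
for both together. The vertical edges $g_x$ between the layers are indexed by a rectangle
$\Lambda'\subset\Z^2$. We call them a \emph{slab}. Their weight is $e^{\mathcal S}$, where
\[
 \mathcal S(g;U)=\sum_{xy\subset\Lambda'}J_{xy}\Re\tr\big(U_{xy}\,g_y\,(U'_{xy})^{-1}g_x^{-1}\big),
 \qquad J_{xy}\in[0,K].
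\]
For $U\equiv1$ this is the chiral model, with zero couplings off $\Lambda'$. So
Lemma~\ref{lem:ratio} applies to cells intersected with $\Lambda'$. Each term of $\mathcal S$, and Haar
measure for $g$, are invariant under gauge transformations of the two layers.

For a cell $c$, let $\Pi_c$ be the rectangle of points of $\Lambda'$ in cells within distance $3$ of $c$.
Put
\[
 Y_c=\sum_f(1-\Re w_f),
\]
where $f$ runs over the plaquettes of $\Pi_c$ in both layers. The next lemma samples the slab in four
local rounds, in the spirit of \cite{OP90,BK19}. What matters for us is that the error is exactly of
finite range and gauge invariant. It is therefore controlled by the nearby horizontal plaquettes,
although $U$ need not be close to a pure gauge on large scales.

\begin{lemma}\label{lem:sampler}
Let $\varepsilon>0$ and let $L$ be as in Lemma~\ref{lem:ratio}. Color the cells with $1,2,3,4$
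according to the parities of $c_1,c_2$. There are gauge-invariant functions $\phi_c,v_c$ of $(g,U)$ and a
constant $M=M(N,K,\varepsilon)$ such that
\[
 e^{\mathcal S}=\mathrm{const}\cdot\prod_c\phi_c\,e^{v_c},\qquad |v_c|\le99\varepsilon+MY_c .
\]
Here $\phi_c$ is a probability density in $g_c$. It depends otherwise only on $g$ in the neighbors of
$c$ of lower color, and on $U$ on edges meeting $c^*$. The function $v_c$ depends only on $g$ and $U$ in
$\Pi_c$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $D_c$ be the union of $c$ and its neighbors of higher color. In the measure
proportional to $e^{\mathcal S}\dd g$, take the conditional density of $g_c$ given $g$ off $D_c$. Let
$\phi_c$ be its Haar average over $g$ off $c^*$. Let $\mathcal S_c$ be the sum of the terms of
$\mathcal S$ whose edge starts in $c$, and put
\[
 h_c=\mathcal S_c-\log\phi_c,\qquad h=\sum_ch_c .
\]
Each $h_c$ is gauge invariant. It depends only on $g$ in $c^*$ and on $U$ on edges meeting $c^*$.

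\textbf{Step 2.} We claim that, for $U\equiv1$, the oscillation of $h$ in any one $g_c$ is at most
$98\varepsilon$. Let $\mathcal D$ be the smallest set of cells that contains $c$ and contains all
higher-colored neighbors of its members. Then $|\mathcal D|\le49$.

Condition on $g$ off $\mathcal D$, and reveal the cells of $\mathcal D$ in order of increasing color.
When $c'$ is revealed, all its neighbors of lower color are known, and no cell of $D_{c'}$ is known. By
Lemma~\ref{lem:ratio}, the conditional density of $g_{c'}$ is within a factor $e^{\pm\varepsilon}$ of
$\phi_{c'}$. Multiplying these densities, we see that
$\mathcal S-\sum_{c'\in\mathcal D}\log\phi_{c'}$ is within $49\varepsilon$ of a function of $g$ off
$\mathcal D$. For $c'\notin\mathcal D$, the function $\phi_{c'}$ does not depend on $g_c$. This proves
the claim.

\textbf{Step 3.} List the cells as $c_1,c_2,\dots$. Let $\mathsf A_j$ denote Haar averaging over
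$g_{c_1},\dots,g_{c_j}$, and let $\bar h_c(U)$ be the Haar average of $h_c$ over all of $g$. Define
\[
 v_{c_j}=\mathsf A_{j-1}h-\mathsf A_jh+\bar h_{c_j}(U)-\bar h_{c_j}(1).
\]
By telescoping, $\sum_cv_c-h$ is constant. Only the $h_{c'}$ with $c'\subseteq c_j^*$ contribute to
$\mathsf A_{j-1}h-\mathsf A_jh$. So $v_c$ depends only on the variables in $\Pi_c$. It is gauge
invariant, and it is Lipschitz in $U$ with a constant depending only on $N,K,L$. By Step 2,
$|v_c(g;1)|\le98\varepsilon$ for all $g$.

For general $U$, pass to the axial gauge on $\Pi_c$ in each of the two layers. Every edge variable of
$\Pi_c$ is then a product of conjugates of distinct plaquette holonomies of $\Pi_c$ or their inverses.
Since $\|Q_f-1\|_{\rm HS}^2=2N(1-\Re w_f)$, we obtain
\[
 |v_c|\le98\varepsilon+C(N,K,L)\sqrt{Y_c}\le99\varepsilon+MY_c .\qedhere
\]
\end{proof}

It remains to show that $Y_c$ is rarely large. Call a horizontal plaquette $f$ \emph{$\delta$-bad} if
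$1-\Re w_f>\delta$.

\begin{lemma}\label{lem:bad}
For all $\delta,\eta\in(0,1)$ there is $B=B(N,K,\delta,\eta)$ such that, if $\beta_{12}\ge B$, then for
every set $P$ of horizontal plaquettes
\[
 \mu(\text{all $f\in P$ are $\delta$-bad})\le\eta^{|P|}.
\]
\end{lemma}

\begin{proof}
Put $\ell=\lceil8\pi^2/\delta\rceil$. Given $f$, choose a strip of $\ell$ consecutive horizontal
plaquettes in direction $1$ that contains $f$. Condition on all edges except its $\ell-1$ inner rungs.
If the row of $f$ has fewer than $\ell$ plaquettes, take the whole row and leave all its rungs free.
In either case, the free rungs belong to no horizontal plaquette outside the strip.

Let $Y$ be the sum of $1-\Re w$ over the strip. The conditional density of the free rungs is
proportional to $e^{-t_{12}Y+O(K\ell)}$. By \eqref{eq:strip} and \eqref{eq:root}, some choice of the
rungs gives $Y\le2\pi^2/\ell\le\delta/4$; for a short row we can achieve $Y=0$. The function $Y$ is
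uniformly Lipschitz. So $\{Y\le\delta/2\}$ has Haar measure at least a positive constant depending only
on $N$ and $\delta$. The conditional probability that $f$ is $\delta$-bad is therefore at most
\[
 \eta_0=C(N,K,\delta)\,e^{-t_{12}\delta/2}.
\]
Choose at least $|P|/\ell$ plaquettes of $P$ whose first coordinates are congruent modulo $\ell$. None
of them lies in the strip of another. Applying the conditional bound to each in turn gives probability
at most $\eta_0^{|P|/\ell}$ when $\eta_0\le1$. Now take $B$ so large that $\eta_0\le\eta^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:none}]
After replacing $K$ by $4K$, the assumptions of this section hold by Theorem~\ref{theo:O4}. Apply
Lemma~\ref{lem:sampler} in every slab with $\varepsilon=q/200$. Given $U$, sample $g_c$ from $\phi_c$
using $\xi_c$, in order of increasing color. The resulting field has density $\prod_c\phi_c$. Each $g_c$
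depends only on the $\xi_{c'}$ within distance $3$, and on edges meeting cells within distance $4$. Set
\[
 V_c=v_c+99\varepsilon+MY_c,\qquad s_f=t_{12}+M\cdot\#\{c:f\text{ occurs in }Y_c\}.
\]
The change from $t_{12}$ to $s_f$ cancels the terms $MY_c$ up to a constant, so $(U,g)$ has law $\mu$
under $\Prob$. Moreover $V_c$ is local at $c$, and $0\le V_c\le198\varepsilon+2MY_c$.

We check \eqref{eq:rare}. Each $Y_c$ has at most $98L^2$ terms, and each plaquette occurs in at most
$98$ of the $Y_c$. Choose $\delta\in(0,1)$ with $196ML^2\delta\le\varepsilon$. Let $E_c$ be the event
that some plaquette occurring in $Y_c$ is $\delta$-bad. Then
\[
 \min(1,V_c)\le199\varepsilon+\mathbf 1_{E_c}.
\]
If $E_c$ holds for all $c\in S$, choose one bad plaquette for each $c$. At least $|S|/98$ of the chosen
plaquettes are distinct. By Lemma~\ref{lem:bad},
\[
 \mu\Big(\bigcap_{c\in S}E_c\Big)\le\big(98L^2\eta^{1/98}\big)^{|S|}\le\varepsilon^{|S|}
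\]
when $\eta$ is small enough and $\beta_{12}\ge B$. Expanding the product in \eqref{eq:rare} bounds it by
$(200\varepsilon)^{|S|}=q^{|S|}$. So we have a local representation, and \eqref{eq:plaq} gives the
theorem with $m=1/L$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{theo:high}]
Two layers adjacent in a direction $j\ge3$ bound a slab of $j$-edges. Every vertical edge lies in
exactly one slab. Given $U$, the $1j$- and $2j$-plaquettes couple only edges of the same slab. Each cell
now carries at most $n-2$ slabs, and we split $\xi_c$ into $n-2$ independent uniform variables.

In case (a), sample every slab along its $2j$-strips as in Section~\ref{sec:columns}. In case (b),
sample every slab by Lemma~\ref{lem:sampler}. In both cases use $\varepsilon=q_n/(400n)$, which fixes
$L$ in terms of $n,N,K$.

Let $V_c$ be the sum of the nonnegative corrections of the slabs at $c$, plus $t_r(1+\Re w_r)$ for each
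vertical plaquette $r$ that has minimal vertex in $c$ and was not used in the sampling. There are at
most $n^2L^2$ such plaquettes, and they have coupling at most $b$. For small $b$ they add at most
$q_n/2$. The function $V_c$ is still local at $c$.

In case (a) we now have $0\le V_c\le q_n$. In case (b), each horizontal edge lies in at most $2(n-2)$
vertical plaquettes, so Lemma~\ref{lem:bad} holds with $B$ depending also on $n$. We verify
\eqref{eq:rare} as in the proof of Theorem~\ref{theo:none}, with the counts $98L^2$ and $98$ multiplied
by $n-2$. Then \eqref{eq:plaq} concludes the proof.
\end{proof}

\section{Infinite-volume limit and area law}\label{sec:limit}

\begin{corollary}\label{cor:limit}
Fix $N$ and couplings as in Theorem~\ref{theo:one} or Theorem~\ref{theo:none}.
\begin{enumerate}[(a)]
\item As $\Lambda\uparrow\Z^3$, the measures \eqref{eq:measure} converge in total variation on every
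finite set of edges. In the limit, the covariance of any two bounded local observables decays
exponentially under translation, at a rate independent of the observables.
\item There are $a_0,\kappa>0$ such that the following holds in every box and in the limit. If
$\mathcal L$ is a rectangular loop with side $a\ge a_0$ in direction $1$ or $2$ and side $b\ge1$ in
direction $3$, then $|\mu(\Tr Q_{\mathcal L})|\le Ne^{-\kappa ab}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\Lambda\subseteq\tilde\Lambda$ be boxes, and let $F$ be a bounded function of a fixed finite set
$I$ of edges of $\Lambda$. In $\tilde\Lambda$, multiply the couplings of the vertical plaquettes not
contained in $\Lambda$ by $s\in[0,1]$, and call the resulting measure $\mu_s$. The tree integration in
the proof of Proposition~\ref{prop:decay} shows that $\mu_0(F)$ is the expectation of $F$ in $\Lambda$.

Our representations allow plaquette-dependent vertical couplings. So Proposition~\ref{prop:decay}
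applies to $\mu_s$, uniformly in $s$, and gives
\[
 |\partial_s\mu_s(F)|\le\sum_{r\not\subset\Lambda\text{ vertical}}t_r\,|\Cov_{\mu_s}(F,\Re w_r)|
 \le C_I\|F\|_\infty\,e^{-m\dist(I,\Z^3\setminus\Lambda)}
\]
for some $m>0$. The marginals on $I$ are therefore Cauchy in total variation. The bound of
Proposition~\ref{prop:decay} passes to the limit.

(b) We follow the slab argument of \cite{DF80}. Take one sample from $\Prob$, and mark each cell with
probability $1-e^{-V_c}$. By \eqref{eq:rare}, the marked set $R$ contains a given set $S$ with
probability at most $q^{|S|}$. Given $U$ and $R$, the density of $\xi$ is proportional to
$\prod_{c\in R}(e^{V_c}-1)$.

In each of our three-dimensional representations, $g_c$ and $V_c$ involve only the variables $\xi$ of
their own slab. Also, for fixed $U$, the law of $g$ under $\lambda$ and all the $V_c$ are unchanged when
every edge of one slab is multiplied by the central element $e^{2\pi i/N}$.

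The loop crosses $b$ slabs, each at two edges $g_x,g_y$, lying in cells $c_x,c_y$. In one slab, consider
the marked cells together with $c_x$ and $c_y$, and join those within distance $20$. Suppose that the
component $A$ of $c_x$ does not contain $c_y$. Then the matrix
\[
 \int g_x\prod_{c\in A\cap R}(e^{V_c}-1)\,\dd\lambda
\]
factors out of the conditional expectation of $Q_{\mathcal L}$ given $(U,R)$. It vanishes by the central
symmetry.

So only those $R$ contribute for which $c_x$ is connected to $c_y$ in all $b$ slabs. Let
$L=\max(L_1,L_2)$ and $s=\lceil a/(40L)\rceil$. For $a\ge a_0$, each slab then contains a self-avoiding
path that leaves $c_x$ through $s$ marked cells, with steps of length at most $20$. There are at most
$41^{2s}$ such paths in each slab. Hence
\[
 |\mu(\Tr Q_{\mathcal L})|\le N(41^2q)^{sb}\le Ne^{-ab/(40L)} .\qedhere
\]
\end{proof}

\end{document}
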